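\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\medskip\noindent{\sl Proof}.~}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Sharp Stability in the Eshelby and P\'olya--Szeg\H{o} Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
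\maketitle

\begin{abstract}
We show that an inclusion which nearly attains a lower Hashin--Shtrikman bound is nearly an ellipsoid, and we determine the optimal exponents. The bound may be the one for the polarization tensor, or for the bulk or the shear part of the elastic moment tensor. In every dimension and for every bounded open set, the deficit controls the cube of the distance in measure to the ellipsoids, with a constant that depends on the set only through its Poincar\'e constant. For Lipschitz domains the cube improves to a square. We obtain the P\'olya--Szeg\H{o} inequality for the polarization tensor in the same sharp form. We also show that nearly uniform strain under a single loading forces a nearly ellipsoidal shape, at a linear rate, if the eigenvalues of the strain are all distinct or all equal. The linear rate fails for an open range of strains with a double eigenvalue.
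\end{abstract}

\section{Introduction and statements of results}

Three rigidity theorems single out ellipsoids in the theory of inclusions. The first concerns Eshelby's discovery \cite{E57} that a uniform loading produces a uniform strain inside an ellipsoid, and his conjecture \cite{E61} that no other shape does so. For isotropic media in three dimensions, Kang and Milton \cite{KM} and Liu \cite{Liu} proved the conjecture assuming uniformity for all loadings. Ammari, Capdeboscq, Kang, Lee, Milton and Zribi \cite{ACKLMZ} showed that one loading suffices if the eigenvalues of the strain are all distinct or all equal. The second theorem says that a connected inclusion attaining a lower Hashin--Shtrikman bound is an ellipsoid; see \cite{KM} for conductivity and \cite{ACKLMZ} for elasticity. The third is the conjecture of P\'olya and Szeg\H{o} \cite{PS}, settled in \cite{KM}, that the ball alone minimizes the trace of the polarization tensor at fixed volume.

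These theorems assume exact equalities, whereas a measurement or an optimization provides only approximate ones. This raises the following question.

\medskip
\noindent{\bf Stability problem}. If an inclusion is nearly extremal, or its strain is nearly uniform, how far can it be from an ellipsoid?
\medskip

Without further information it can be very far. Two distant balls joined by a thin tube nearly attain all the lower bounds. There are exactly extremal inclusions with several components \cite{Liu}, and simply connected planar domains realize the whole interior of the region allowed by the conductivity bounds \cite{ACKKL}. Some quantitative form of connectedness is therefore needed.

Near the \emph{upper} bounds, Capdeboscq and Kang \cite{CK} proved that inclusions must be thin. We know of no earlier stability estimate for the three theorems above. Their proofs end with the theorem of Dive \cite{Dive} and Nikliborc \cite{Nik}, extended to all dimensions in \cite{DF}, that only ellipsoids have a quadratic interior Newtonian potential. The recent work \cite{CS} treats its equality cases in the same way. Sharp stability is known for the isoperimetric and Faber--Krahn inequalities \cite{FMP,BDV} and for the Coulomb energy \cite{BC,YY}. Those results concern sets whose energy is close to the extremal value. What is needed here is an estimate for approximate solutions of the Euler--Lagrange equation.

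In this paper we solve the stability problem with optimal exponents. We first fix the notation. Let $d\ge2$ and let $\Om\subset\RR^d$ be a bounded open set with $|\Om|=1$. Put
\[
\Ac(\Om)=\inf_{E}|\Om\triangle E|,\qquad
\gamma(\Om)=\inf\Big\{\frac{\int_\Om|\nabla f|^2}{\int_\Om f^2}:\ 0\ne f\in H^1(\Om),\ \int_\Om f=0\Big\},
\]
where $E$ runs over ellipsoids of volume one. The same infimum taken over balls is the Fraenkel asymmetry $\Ac_0(\Om)$. For a connected Lipschitz domain, $\gamma$ is the first nonzero Neumann eigenvalue.

We call $\Om$ \emph{$L$-regular} if its diameter is at most $L$ and the following two conditions hold.
\begin{itemize}
\item[(R1)] Each $f\in H^1(\Om)$ of mean zero has an extension $\tilde f$ with $\|\tilde f\|_{H^1(\RR^d)}\le L\|\nabla f\|_{L^2(\Om)}$.
\item[(R2)] Each $f\in L^2(\Om)$ of mean zero satisfies $\|f\|_{L^2(\Om)}\le L\|\nabla f\|_{H^{-1}(\Om)}$.
\end{itemize}
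Every bounded connected Lipschitz domain is $L$-regular for some $L$; for (R2) see \cite[Section III.3]{Galdi}. If $\Om$ has diameter at most $R$ and is star-shaped with respect to a ball of radius $r$, then $L$ can be chosen to depend only on $d$, $r$ and $R$.

For a conductivity $k>0$, $k\neq1$, the polarization tensor $M$ is defined by $Me=(k-1)\int_\Om\nabla u$, where
\[
\nabla\cdot\big(1+(k-1)1_\Om\big)\nabla u=0,\qquad \nabla u-e\in L^2(\RR^d).
\]
For elasticity, let $\CC^0$ and $\CC^1$ be positive definite isotropic tensors with Lam\'e constants $(\lambda,\mu)$ and $(\tilde\lambda,\tilde\mu)$. We assume that $\CC^1-\CC^0$ is positive or negative definite. Write $\Ec(u)$ for the symmetric part of $\nabla u$. Given a symmetric matrix $\BA$, let $u$ solve
\begin{equation}\label{lame}
\nabla\cdot\big(\CC^0+1_\Om(\CC^1-\CC^0)\big)\Ec(u)=0,\qquad \nabla u-\BA\in L^2(\RR^d).
\end{equation}
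The elastic moment tensor is defined by $\MM\BA=\int_\Om(\CC^1-\CC^0)\Ec(u)$. Both $M$ and $\MM$ are definite, and $|M|$, $|\MM|$ denote the positive definite tensors among $\pm M$, $\pm\MM$.

Let $\Lambda_1$ and $\Lambda_2$ be the orthogonal projections of symmetric matrices onto the multiples of $\BI$ and onto the trace-free matrices. Set
\[
c_1=\frac1{d(\lambda+2\mu)},\qquad c_2=\frac{d-1}{d(\lambda+2\mu)}+\frac{d-1}{2\mu},
\]
\[
K_0=\frac{k+d-1}{|k-1|},\qquad K_l=\big|\tr\big(\Lambda_l(\CC^1-\CC^0)^{-1}\big)+c_l\big|\quad(l=1,2).
\]
The lower Hashin--Shtrikman bounds \cite{Lip,CV} state that the \emph{deficits}
\[
D_0=K_0-\tr|M|^{-1},\qquad D_l=K_l-\tr\big(\Lambda_l|\MM|^{-1}\Lambda_l\big)\quad(l=1,2)
\]
are nonnegative. The deficits $D_1$ and $D_2$ belong to the bulk and the shear part.

\begin{thm}\label{thm:HS}
Let $l\in\{0,1,2\}$. Every bounded open set $\Om\subset\RR^d$ of volume one satisfies
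\[
D_l(\Om)\ge c\,\gamma(\Om)^{d^2+1}\,\Ac(\Om)^3,
\]
where $c>0$ depends only on $d$ and the material constants. If $\Om$ is $L$-regular, then
\[
D_l(\Om)\ge c_L\,\Ac(\Om)^2,
\]
where $c_L>0$ depends in addition on $L$.
\end{thm}

For the P\'olya--Szeg\H{o} inequality, let $M_{\rm ball}$ be the polarization tensor of a ball of volume one, and put
\[
D_{PS}(\Om)=\frac{\tr M}{\tr M_{\rm ball}}-1,\qquad \epsilon_k=\frac{|k-1|}{\max(k,1)}.
\]

\begin{thm}\label{thm:PS}
Every bounded open set $\Om\subset\RR^d$ of volume one satisfies
\[
D_{PS}(\Om)\ge c(d)\,\epsilon_k^2\,\gamma(\Om)\,\Ac_0(\Om)^3 .
\]
If $\Om$ is $L$-regular, then $D_{PS}(\Om)\ge c(d,L)\,\epsilon_k^2\,\Ac_0(\Om)^2$. If $\Om$ is convex, the last inequality holds with a constant depending only on $d$.
\end{thm}

The constants do not degenerate as $k\to0$ or $k\to\infty$.

We turn to a single loading. For a symmetric matrix $\BB$, let $g(\BB)=|\BB|$ if $\BB$ is a multiple of $\BI$. Otherwise let $g(\BB)=\min_{i\ne j}|\beta_i-\beta_j|$, where the $\beta_i$ are the eigenvalues of $\BB$ listed with multiplicity.

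\begin{thm}\label{thm:one}
Let $\Om$ be $L$-regular and let $u$ solve \eqref{lame}. For every symmetric matrix $\BB$,
\[
g(\BB)\,\Ac(\Om)\le C\,\|\Ec(u)-\BB\|_{L^2(\Om)},
\]
where $C$ depends only on $d$, $L$ and the Lam\'e constants.
\end{thm}

The last theorem shows that none of the powers of $\Ac$ or $\Ac_0$ above can be lowered, and that a restriction on the eigenvalues is needed in Theorem \ref{thm:one}. In it, $t>0$ is small, all domains have volume one, and the constants do not depend on $t$.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(a)] There are connected Lipschitz domains $\Om_t$ with $\gamma(\Om_t)\ge c$ and $\Ac(\Om_t)\ge ct$ for which all four deficits are at most $Ct^3$.
\item[(b)] There are smooth convex $L$-regular domains $\Om_t$ with $\Ac(\Om_t)\ge ct$ for which all four deficits are at most $Ct^2$. Moreover, for each $\BB$ there is a loading $\BA$ with $\|\Ec(u)-\BB\|_{L^2(\Om_t)}\le Ct$.
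\item[(c)] Let $d=3$ and $(\CC^1-\CC^0)\BB=\operatorname{diag}(b,b,b')$, where $b\ne0$ and
\[
\frac{b'}{b}>\frac{\lambda+3\mu}{\lambda+\mu}.
\]
Then there are a loading $\BA$ and smooth convex $L$-regular domains $\Om_t$ with $\Ac(\Om_t)\ge ct$ and $\|\Ec(u)-\BB\|_{L^2(\Om_t)}\le Ct^2$.
\end{itemize}
\end{thm}

We do not settle the strong Eshelby conjecture, which asks for exact rigidity under a single loading also when the strain has a double eigenvalue; see \cite{YHW} for results under additional constraints. Part (c) identifies an obstacle: in the stated range, some spheroid can be deformed away from the ellipsoids while the strain stays uniform to first order. We also do not claim that the powers of $\gamma$ are optimal.

The main step is Proposition \ref{prop:chord}, a quantitative Dive--Nikliborc theorem for arbitrary bounded measurable sets. Its proof splits the Newtonian force into contributions of straight lines. This device goes back to Newton's proof that an ellipsoidal shell exerts no force in its cavity, and integral geometry has recently been applied to Coulomb energies in \cite{CR}. The new point is that, against any convex radial weight, each line contributes a square plus a term that counts the holes of the set. The comparison with an ellipsoid having the same interior Hessian is classical \cite{Dive,DF}, as is the Schur complement form of the bounds used in section 3 (compare \cite{CS}).

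Section 2 contains the estimates for the Newtonian potential. Theorems \ref{thm:HS}--\ref{thm:sharp} are proved in sections 3--6, in that order. Lemma \ref{lem:match} is proved in the appendix.

\section{The Newtonian potential}

Let $S$ be the unit sphere and $B_r$ the ball of radius $r$ centered at the origin. The Newtonian potential $N_\Om$ satisfies $\Delta N_\Om=1_\Om$ and
\[
\nabla N_\Om(x)=\frac1{|S|}\int_\Om\frac{x-y}{|x-y|^d}\,dy .
\]
Write an ellipsoid as $E=x_0+TB_1$, with $T$ symmetric and positive definite. Let $\kappa$ be the ratio of the largest to the smallest eigenvalue of $T$. Define
\begin{equation}\label{tau}
\tau(\theta)=\frac{\det T}{|S|\,|T\theta|^d}\ \ge\ \frac{\kappa^{1-d}}{|S|},\qquad
Q_T=\int_S\tau(\theta)\,\theta\otimes\theta\,d\theta .
\end{equation}
The matrix $Q_T$ commutes with $T$. Put $\ell_E(x)=Q_T(x-x_0)$. The next proof shows in passing that $\ell_E=\nabla N_E$ in $E$.

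\begin{prop}\label{prop:chord}
Let $\Om$ be a bounded measurable set and $E$ an ellipsoid with $|E|=|\Om|$. For $1\le p<\infty$,
\begin{equation}\label{Lp}
\|\dist(\cdot,E)\|_{L^p(\Om)}\le d\,2^{d-1}\kappa^d\,\|\nabla N_\Om-\ell_E\|_{L^p(\Om\setminus E)} .
\end{equation}
More precisely, put
\[
\Om'=T^{-1}(\Om-x_0),\qquad F=\Om'\setminus B_1,\qquad v(x)=T^{-1}(\ell_E-\nabla N_\Om)(x_0+Tx).
\]
Then
\begin{equation}\label{Lp'}
\big\||x|-1\big\|_{L^p(F)}\le d\,(2\kappa)^{d-1}\|v\|_{L^p(F)} .
\end{equation}
\end{prop}

\pf Let $\chi=1_{\Om'}$. Polar coordinates about $x$ and the evenness of $\tau$ give
\[
T^{-1}\nabla N_\Om(x_0+Tx)=\int_S\tau(\theta)\,\theta\;\frac12\int_\RR\sgn(t)\,\chi(x-t\theta)\,dt\,d\theta .
\]
If $\Om'=B_1$ and $x\in B_1$, half the inner integral equals $x\cdot\theta$, which proves $\nabla N_E=\ell_E$ in $E$. In general we obtain
\begin{equation}\label{vw}
v(x)=\int_S\tau(\theta)\,\theta\,w(x,\theta)\,d\theta,\qquad
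w(x,\theta)=x\cdot\theta-\frac12\int_\RR\sgn(t)\,\chi(x-t\theta)\,dt .
\end{equation}

Let $\phi$ be a nondecreasing function on $[0,\infty)$ that vanishes on $[0,1]$, and put $X(x)=\phi(|x|)\,x/|x|$. By Fubini's theorem,
\[
\int_{\Om'}X\cdot v=\int_S\tau(\theta)\int_{\theta^\perp}J(z,\theta)\,dz\,d\theta,\qquad
J(z,\theta)=\int_\RR\chi(s)\,\psi(s)\,w(s)\,ds .
\]
Here $\chi(s)$, $w(s)$ and $\psi(s)$ are the values of $\chi$, $w(\cdot,\theta)$ and $X\cdot\theta$ at $z+s\theta$. The function $\psi$ is odd. On $s>0$ it is the product of the nonnegative nondecreasing functions $\phi(\sqrt{|z|^2+s^2})$ and $s/\sqrt{|z|^2+s^2}$, so it is nonnegative and nondecreasing there.

For $s>0$ define
\[
G(s)=\int_{-s}^s(1-\chi(t))\,dt,\qquad H(s)=\int_s^\infty(\chi(t)-\chi(-t))\,dt .
\]
Since $w(s)=s-\frac12\int\sgn(s-t)\chi(t)\,dt$, we have
\[
w(s)=\tfrac12\big(H(s)+G(s)\big),\qquad w(-s)=\tfrac12\big(H(s)-G(s)\big).
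\]
Also $\chi(s)-\chi(-s)=-H'(s)$. Therefore
\[
J=\frac12\int_0^\infty\psi\,G\,\big(\chi(s)+\chi(-s)\big)\,ds-\frac14\int_0^\infty\psi\,(H^2)'\,ds .
\]
The function $H$ is Lipschitz and vanishes for large $s$. Integrating by parts,
\[
-\int_0^\infty\psi\,(H^2)'\,ds=\psi(0+)H(0)^2+\int_{(0,\infty)}H^2\,d\psi\ge0 .
\]
We drop this term. The part $s<0$ for the direction $\theta$ is the part $s>0$ for the direction $-\theta$, so
\begin{align*}
\int_{\Om'}X\cdot v
&\ge\int_{\Om'}\int_{x\cdot\theta>0}\tau(\theta)\,X(x)\cdot\theta\int_0^{2x\cdot\theta}\big(1-\chi(x-t\theta)\big)\,dt\,d\theta\,dx\\
&=\int_{\Om'}\int_{B_{|x|}\setminus\Om'}\tau\Big(\frac{x-y}{|x-y|}\Big)\frac{X(x)\cdot(x-y)}{|x-y|^d}\,dy\,dx .
\end{align*}

If $|y|<|x|$, then $x\cdot(x-y)\ge\frac12|x-y|^2$ and $|x-y|\le2|x|$. As $d\ge2$, it follows that
\[
\frac{X(x)\cdot(x-y)}{|x-y|^d}\ge\phi(|x|)\,(2|x|)^{1-d}.
\]
Since $|\Om'|=|B_1|$, for $|x|>1$ we have
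\[
|B_{|x|}\setminus\Om'|\ge|B_1|\,(|x|^d-1)\ge|B_1|\,|x|^{d-1}(|x|-1).
\]
Using \eqref{tau} and $|S|=d|B_1|$, we conclude that
\[
\int_F\phi(|x|)\,(|x|-1)\,dx\le d\,(2\kappa)^{d-1}\int_F\phi(|x|)\,|v|\,dx .
\]
Take $\phi(r)=(r-1)^{p-1}$ for $r>1$ and apply H\"older's inequality to get \eqref{Lp'}. Finally $\dist(x_0+Tx,E)\le\|T\|\,(|x|-1)$ on $F$, and $\|T\|\,\|T^{-1}\|=\kappa$. This gives \eqref{Lp}. \qed

\medskip

From now on $\Om$ is open and $|\Om|=1$. With $|\cdot|$ the Frobenius norm, define
\[
Q=\int_\Om\nabla^2N_\Om,\qquad
\delta=\int_\Om|\nabla^2N_\Om-Q|^2,\qquad
\delta_0=\int_\Om\Big|\nabla^2N_\Om-\frac{\BI}d\Big|^2 .
\]
Then $\tr Q=1$ and $\delta_0=\delta+|Q-\BI/d|^2$. The following lemma supplies the ellipsoid to which $\Om$ will be compared.

\begin{lem}\label{lem:match}
If $\gamma(\Om)>0$, there is a $T$ with $|TB_1|=1$, $Q_T=Q$ and $\kappa\le C(d)\,\gamma(\Om)^{-d/2}$.
\end{lem}

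\begin{prop}\label{prop:pot}
\begin{itemize}
\item[(i)] $\gamma^{d^2+1}\Ac^3\le C(d)\,\delta$ and $\gamma\,\Ac_0^3\le C(d)\,\delta_0$.
\item[(ii)] If $\Om$ is $L$-regular, then $\Ac^2\le C(d,L)\,\delta$ and $\Ac_0^2\le C(d,L)\,\delta_0$.
\item[(iii)] If $\Om$ is convex, then $\Ac_0^2\le C(d)\,\delta_0$.
\end{itemize}
\end{prop}

\pf We may assume $\gamma>0$. Let $x_0$ be the centroid of $\Om$. For the statements about $\Ac$, take $E=x_0+TB_1$ with $T$ from Lemma \ref{lem:match}, and put $\delta_*=\delta$. For those about $\Ac_0$, let $E$ be the ball of volume one centered at $x_0$, so that $\kappa=1$ and $Q_T=\BI/d$, and put $\delta_*=\delta_0$.

The field $V=\nabla N_\Om-\ell_E$ belongs to $H^1(\Om)$ and $\|\nabla V\|_{L^2(\Om)}^2=\delta_*$. It has mean zero, because the kernel of $\nabla N_\Om$ is odd. Hence
\begin{equation}\label{poin}
\|V\|_{L^2(\Om)}^2\le\delta_*/\gamma .
\end{equation}
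We use the notation of Proposition \ref{prop:chord}. Note that $|\Om\triangle E|=2|F|/|B_1|$. Choose $h$ with $|B_{1+h}\setminus B_1|=|F|/2$. Since $|F|\le|B_1|$, we have $h\ge c(d)|F|$, and at least half of $F$ lies outside $B_{1+h}$. Thus
\begin{equation}\label{bath}
\int_F(|x|-1)^p\,dx\ge c(d)\,|F|^{p+1},\qquad p=1,2 .
\end{equation}

(i) We have $\det T=1/|B_1|$ and $\|T^{-1}\|\le C(d)\kappa$. So \eqref{Lp'} with $p=2$, \eqref{poin} and \eqref{bath} give
\[
|F|^3\le C(d)\,\kappa^{2d}\,\delta_*/\gamma .
\]
Both inequalities follow from the bounds on $\kappa$.

(ii) Here constants depend on $d$ and $L$. By (R1), $\gamma\ge L^{-2}$. Hence $T$ and $T^{-1}$ are bounded, and $\Om'\subset B_R$ for some $R=R(d,L)\ge2$. Applying (R1) to $V$ and changing variables, we find an extension $\tilde v$ of $v|_{\Om'}$ with $\|\tilde v\|_{H^1(\RR^d)}^2\le C\delta_*$.

Let $m=\int_F(|x|-1)\,dx$. For $\omega\in S$ let $\ell(\omega)$ be the length of $\{r>1:r\omega\in F\}$. The integral of $r-1$ over this set is at least $\ell(\omega)^2/2$, so $\int_S\ell^2\le2m$. By \eqref{Lp'} with $p=1$ and the one-dimensional Sobolev inequality on rays,
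\[
m\le C\int_F|v|\le C\int_S\ell(\omega)\sup_{1\le r\le R}|\tilde v(r\omega)|\,d\omega
\le C\sqrt m\,\|\tilde v\|_{H^1(\RR^d)} .
\]
Thus $m\le C\delta_*$, and \eqref{bath} gives $|F|^2\le C\delta_*$.

(iii) Let $R$ be the diameter of $\Om$ and $r_0$ the radius of the ball $E$. If $R\le8r_0$, then $\Om$ contains a ball of radius $c(d)$. It is then $L$-regular with $L=L(d)$, and (ii) applies.

Suppose $R>8r_0$. The Payne--Weinberger inequality \cite{PW,Beb} gives $\gamma\ge\pi^2/R^2$. By \eqref{Lp} and \eqref{poin},
\[
\int_\Om\dist(x,E)^2\,dx\le C(d)\,R^2\delta_0 .
\]
Choose $z\in\overline\Om$ with $|z-x_0|\ge R/2$. The set $z+\frac14(\Om-z)$ lies in $\Om$, has volume $4^{-d}$, and is at distance at least $R/8$ from $E$. Hence $\delta_0\ge c(d)$. Since $\Ac_0\le2$, the proof is complete. \qed

\section{Proof of Theorem \ref{thm:HS}}

We treat conductivity and elasticity together. Let $\Gamma$ be the Fourier multiplier, homogeneous of degree zero, whose symbol on $|\xi|=1$ is $\xi\otimes\xi$ for conductivity, and
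\begin{equation}\label{symbol}
\Gamma(\xi)P=\frac{P\xi\otimes\xi+\xi\otimes P\xi}{2\mu}-\frac{\lambda+\mu}{\mu(\lambda+2\mu)}\,(P\xi\cdot\xi)\,\xi\otimes\xi
\end{equation}
for elasticity. In the second case $\Gamma P=\Ec(U)$, where $\nabla\cdot\CC^0\Ec(U)=\nabla\cdot P$. Thus $\Gamma\CC^0$ is the $\CC^0$-orthogonal projection onto strain fields, and $0\le\Gamma\le(\CC^0)^{-1}$. In the first case $0\le\Gamma\le1$.

Let $Z=k-1$ or $Z=\CC^1-\CC^0$, and let $s=\pm1$ be the sign of $Z$. If $u$ solves \eqref{lame} and $P=1_\Om Z\Ec(u)$, then
\begin{equation}\label{LS}
\Ec(u)=\BA-\Gamma P\quad\text{in }\RR^d,\qquad (Z^{-1}+\Gamma)P=\BA\quad\text{in }\Om .
\end{equation}
The same holds for conductivity, with $\nabla u$ and $e$ in place of $\Ec(u)$ and $\BA$.

Consider the self-adjoint operator $\Tc=s(Z^{-1}+1_\Om\Gamma1_\Om)$ on $L^2(\Om)$. The bounds on $\Gamma$ show that
\[
0<a_-\le\Tc\le a_+
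\]
with constants that do not depend on $\Om$. When $s=-1$ in elasticity, this uses $(\CC^0-\CC^1)^{-1}>(\CC^0)^{-1}$. For conductivity we can take $a_+=1/\epsilon_k$.

Let $\Pi$ be the orthogonal projection of $L^2(\Om)$ onto the constants. Put
\[
\overline\Tc=\Pi\Tc\Pi,\qquad \Rc=(1-\Pi)\Tc\Pi,\qquad \Tc_\perp=(1-\Pi)\Tc(1-\Pi).
\]
By \eqref{LS}, the tensor $|M|$ or $|\MM|$ equals $\Pi\Tc^{-1}\Pi$. Its inverse $Y$ on the constants is therefore the Schur complement
\begin{equation}\label{schur}
Y=\overline\Tc-W,\qquad W=\Rc^*\Tc_\perp^{-1}\Rc .
\end{equation}
In particular,
\begin{equation}\label{twosided}
a_-\le Y\le a_+,\qquad a_+^{-1}\Rc^*\Rc\le W\le a_-^{-1}\Rc^*\Rc .
\end{equation}
For a constant $\BB$, the function $s\Rc\BB$ is $\Gamma(1_\Om\BB)$ minus its mean over $\Om$.

The conductivity symbol has trace one. For \eqref{symbol} one computes
\begin{equation}\label{hydro}
\Gamma(\xi)\BI=\frac{\xi\otimes\xi}{\lambda+2\mu},\qquad \tr\Gamma(\xi)=\frac{d-1}{2\mu}+\frac1{\lambda+2\mu},
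\end{equation}
so that $\tr(\Lambda_l\Gamma(\xi))=c_l$ for all $\xi$. By Plancherel's theorem, $\tr\overline\Tc=K_0$ for conductivity and $\tr(\Lambda_l\overline\Tc)=K_l$ for elasticity. Hence
\begin{equation}\label{DW}
D_0=\tr W,\qquad D_l=\tr(\Lambda_lW\Lambda_l)\quad(l=1,2).
\end{equation}

It remains to bound these traces below by $\delta$. For conductivity, $\Gamma(1_\Om e)=\nabla^2N_\Om\,e$. Thus $\tr\Rc^*\Rc=\delta$ and $D_0\ge\delta/a_+$.

For the bulk part, \eqref{hydro} gives $\Gamma(1_\Om\BI)=\nabla^2N_\Om/(\lambda+2\mu)$, and so
\[
D_1\ge\frac{\|\Rc\BI\|_{L^2(\Om)}^2}{d\,a_+}=\frac{\delta}{d\,a_+(\lambda+2\mu)^2}.
\]

For the shear part, the symmetry of $\Gamma(\xi)$ and \eqref{hydro} give
\[
\tr\Gamma(1_\Om\BB)=\frac{\BB:\nabla^2N_\Om}{\lambda+2\mu}.
\]
Let $\{\BB_j\}$ be an orthonormal basis of the trace-free symmetric matrices. Since $\nabla^2N_\Om-Q$ is trace-free in $\Om$,
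\[
D_2\ge\frac1{a_+}\sum_j\|\Rc\BB_j\|_{L^2(\Om)}^2
\ge\frac1{d\,a_+}\sum_j\|\tr(\Rc\BB_j)\|_{L^2(\Om)}^2=\frac{\delta}{d\,a_+(\lambda+2\mu)^2}.
\]
In all three cases $D_l\ge c\,\delta$. The theorem now follows from Proposition \ref{prop:pot}(i) and (ii). \qed

\section{Proof of Theorem \ref{thm:PS}}

We use the notation of section 3 for conductivity. Let $y=K_0/d$, so that $a_-\le y\le a_+$. For a ball, $\delta_0=0$ and $Y=y\BI$. In general,
\begin{equation}\label{Yy}
Y-y\BI=s\Big(Q-\frac\BI d\Big)-W,\qquad \tr(Y-y\BI)=-\tr W .
\end{equation}
Taking the trace of the identity
\[
Y^{-1}=y^{-1}\BI-y^{-2}(Y-y\BI)+y^{-2}(Y-y\BI)^2Y^{-1},
\]
we obtain
\begin{equation}\label{DPS}
D_{PS}=\frac1{dy}\Big[\tr W+\tr\big((Y-y\BI)^2Y^{-1}\big)\Big].
\end{equation}

Since $0\le W\le\overline\Tc\le a_+$, we have $|W|^2\le a_+\tr W$. Also $\delta\le a_+\tr W$. By \eqref{Yy} and \eqref{twosided},
\[
\delta_0\le\delta+2|W|^2+2|Y-y\BI|^2\le3a_+\Big[\tr W+\tr\big((Y-y\BI)^2Y^{-1}\big)\Big].
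\]
As $y\le a_+=1/\epsilon_k$, this gives
\[
D_{PS}\ge\frac{\epsilon_k^2}{3d}\,\delta_0 .
\]
The three assertions follow from the three parts of Proposition \ref{prop:pot}. \qed

\medskip

For later use, note that \eqref{twosided}, \eqref{Yy} and \eqref{DPS} also give the upper bound
\begin{equation}\label{upper}
D_{PS}\le C(d,k)\,\delta_0 .
\end{equation}

\section{Proof of Theorem \ref{thm:one}}

Put $\BB^*=(\CC^1-\CC^0)\BB$ and $\eta=\|\Ec(u)-\BB\|_{L^2(\Om)}$. Write $N=N_\Om$, and let $p$ be the biharmonic potential of $1_\Om$, so that $\Delta p=N$. By \eqref{symbol}, $\Gamma(1_\Om\BB^*)=\Ec(U)$ with
\begin{equation}\label{U}
U=\frac1\mu\,\BB^*\nabla N-\frac{\lambda+\mu}{\mu(\lambda+2\mu)}\,\nabla\big(\nabla\cdot\BB^*\nabla p\big).
\end{equation}
By \eqref{LS},
\[
\Ec(U)-(\BA-\BB)=(\BB-\Ec(u))-\Gamma(P-1_\Om\BB^*).
\]
Since $\Gamma$ is bounded on $L^2$, it follows that
\begin{equation}\label{EU}
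\|\Ec(U)-(\BA-\BB)\|_{L^2(\Om)}\le C\eta .
\end{equation}
In view of Proposition \ref{prop:pot}(ii), it is enough to prove that $g(\BB)\sqrt\delta\le C\eta$. We may assume $g(\BB)>0$.

(i) Suppose that $\BB$ is a multiple of $\BI$. Then $\BB^*=b\BI$ with $|b|\ge c|\BB|$, and $\Ec(U)=b\,\nabla^2N/(\lambda+2\mu)$. The claim follows from \eqref{EU}.

(ii) Suppose that $\BB$ has distinct eigenvalues. Choose coordinates in which $\BB^*=\operatorname{diag}(b_1,\dots,b_d)$. Then $|b_i-b_j|\ge2|\tilde\mu-\mu|\,g(\BB)$ for $i\ne j$, and $\tilde\mu\ne\mu$. By \eqref{U},
\[
\p_iU_j-\p_jU_i=\frac{b_j-b_i}{\mu}\,\p_i\p_jN .
\]
Differentiating, we obtain in the sense of distributions
\[
\frac{b_j-b_i}{\mu}\,\p_i\p_j\p_mN=2\big(\p_i\Ec(U)_{jm}-\p_j\Ec(U)_{im}\big).
\]
Thus \eqref{EU} gives
\[
\|\p_i\p_j\p_mN\|_{H^{-1}(\Om)}\le\frac{C\eta}{g(\BB)}\qquad\text{for all $m$ and all }i\ne j .
\]
Since $\Delta N=1$ in $\Om$, the remaining third derivatives are $\p_j^3N=-\sum_{i\ne j}\p_i^2\p_jN$, and they obey the same bound. Applying (R2) to each entry of $\nabla^2N-Q$ yields $\sqrt\delta\le C\eta/g(\BB)$. \qed

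\section{Proof of Theorem \ref{thm:sharp}}

The multiplier $\Gamma$ commutes with dilations. So it suffices to construct domains whose volumes stay between two positive constants, and to rescale them afterwards.

For a constant vector or matrix $\BB$, let $\Phi_\BB=\Gamma(1_{B_1}\BB)$. This function equals a constant $\Phi_\BB^0$ in $B_1$, and it is bounded and Lipschitz on $\{|x|>1\}$. For conductivity $\Phi_e^0=e/d$. By \eqref{twosided}, \eqref{DW} and \eqref{upper}, all four deficits are $O(\varepsilon)$ provided that, for each $\BB$,
\begin{equation}\label{crit}
\int_\Om\big|\Gamma(1_\Om\BB)-\Phi_\BB^0\big|^2=O(\varepsilon).
\end{equation}

\medskip
\noindent{\sl Proof of (a)}. Let $\Sigma=\{\omega\in S:|\omega_1|<t^2\}$, whose measure is comparable to $t^2$. Let $\Om_t$ be the union of the ball $B_1$, the shell $\{1+t<|x|<1+2t\}$, and the wall
\[
\Sigma_t=\{r\omega:\ 1\le r\le1+t,\ \omega\in\Sigma\}.
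\]
The wall has volume $O(t^3)$, so $\|\Gamma(1_{\Sigma_t}\BB)\|_{L^2(\RR^d)}^2=O(t^3)$. The ball and the shell together produce the field
\[
\Phi_\BB(x)+\Phi_\BB\Big(\frac x{1+2t}\Big)-\Phi_\BB\Big(\frac x{1+t}\Big).
\]
This equals $\Phi_\BB^0$ in $B_1$. It equals $\Phi_\BB^0+O(t)$ in the shell, whose volume is $O(t)$, and it is bounded on the wall. Thus \eqref{crit} holds with $\varepsilon=t^3$.

Let $E$ be any ellipsoid. If $0\notin E$, then $E$ misses half of $B_1$. If $0\in E$, then on each ray with direction outside $\Sigma$, the convex set $E$ either misses the shell or contains the gap between the ball and the shell. In both cases $|\Om_t\triangle E|\ge ct$.

It remains to bound $\gamma$. Let $f\in H^1(\Om_t)$ have mean zero on $B_1$, and put $I=\int_{\Om_t}|\nabla f|^2$. Then $\|f\|_{H^1(B_1)}^2\le CI$. For almost every $\omega\in\Sigma$,
\[
\int_1^{1+2t}f(r\omega)^2dr\le C\int_{1-t}^1f(r\omega)^2dr+Ct^2\int_{1-t}^{1+2t}|\p_rf(r\omega)|^2dr .
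\]
Average this over $\Sigma$. The first term on the right contributes at most $CI$, by the trace inequality in $B_1$ on the cones $\{\omega_1=\text{const},\ \frac12<r<1\}$. The second contributes at most $Ct^2|\Sigma|^{-1}I\le CI$. Hence
\begin{equation}\label{wall}
\frac1{|\Sigma|}\int_\Sigma\int_1^{1+2t}f(r\omega)^2\,dr\,d\omega\le CI ,
\end{equation}
which in particular controls $f$ on the wall. On the sphere, the Poincar\'e inequality and the trace inequality on the parallels $\{\omega_1=\text{const}\}$ give, uniformly in $t$,
\[
\int_S\varphi^2\le\frac C{|\Sigma|}\int_\Sigma\varphi^2+C\int_S|\nabla_S\varphi|^2 .
\]
Apply this to $\varphi=f(r\,\cdot)$, integrate over $1+t<r<1+2t$, and use \eqref{wall}. We find $\int_{\Om_t}f^2\le CI$, and so $\gamma(\Om_t)\ge c$.

\medskip
\noindent{\sl Proof of (b) and (c)}. Let $h(x)=\operatorname{Re}(x_1+ix_2)^3$ and $E=\{\rho<1\}$. For (b) take $\rho^2=|x|^2$. For (c) take $\rho^2=x_1^2+x_2^2+x_3^2/a^2$, with $a>0$ to be chosen. Let $\Om_t$ be the component of $\{\rho^2<1+th\}$ that contains the origin. For small $t$ these domains are smooth, convex and $L$-regular with a fixed $L$. By symmetry their centroid is the origin. Moreover
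\[
f:=\p_t1_{\Om_t}\big|_{t=0}=h\,\delta_{\rm D}(1-\rho^2),
\]
where $\delta_{\rm D}$ is the Dirac mass.

We first show that $\Ac(\Om_t)\ge ct$. Let $E'$ be an ellipsoid with $|E'|=|\Om_t|$ and $\varepsilon=|\Om_t\triangle E'|\le|\Om_t|$. The intersection of $E'$ with a fixed ball is convex and has measure at least $c$, so it contains a ball of radius $c'>0$. By convexity and the bound on its volume, $E'$ lies in a fixed ball. Its center $z$ therefore satisfies $|z|\le C\varepsilon$. Since $h$ is odd, $\int_{E'}h(x-z)\,dx=0$, and hence $|\int_{\Om_t}h|\le C\varepsilon$. On the other hand,
\[
\int_{\Om_t}h=t\int h^2\,\delta_{\rm D}(1-\rho^2)+O(t^2).
\]
Thus $\varepsilon\ge ct$.

Next fix $\BB$, put $\BB^*=(\CC^1-\CC^0)\BB$, and let $U_t$ be the field \eqref{U} for $\Om_t$. By Eshelby's theorem \cite{E57}, $\nabla U_0$ is a constant matrix $G$ in $E$. Choose diffeomorphisms $\Psi_t$ of $\RR^d$, smooth in $(t,x)$ and equal to the identity outside a fixed ball, with $\Psi_0={\rm id}$ and $\Psi_t(E)=\Om_t$. The function $U_t\circ\Psi_t$ solves a variational problem whose coefficients and data depend smoothly on $t$, and which is coercive for small $t$. So $t\mapsto\nabla(U_t\circ\Psi_t)$ is smooth with values in $L^2(\RR^d)$.

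It follows that $\nabla(U_t\circ\Psi_t-G\Psi_t)$ is a smooth function of $t$ with values in $L^2(E)$, and it vanishes at $t=0$. Its derivative at $t=0$ can be computed on compact subsets of $E$. It equals $\nabla U'$, where $U'$ is given by \eqref{U} with the density $f$ in place of $1_\Om$. Hence
\begin{equation}\label{order}
\|\nabla U_t-G\|_{L^2(\Om_t)}=O(t^n),
\end{equation}
with $n=1$ in general and $n=2$ if $U'=0$ in $E$. The same argument with $n=1$ applies to conductivity.

Take $\BA=\BB+\frac12(G+G^T)$. By \eqref{LS} and \eqref{order},
\[
(Z^{-1}+\Gamma)\big(P-1_{\Om_t}\BB^*\big)=\BA-\BB-\Ec(U_t)=O(t^n)\quad\text{in }L^2(\Om_t).
\]
Since $\Tc\ge a_-$, we get $\|\Ec(u)-\BB\|_{L^2(\Om_t)}=O(t^n)$. When $E$ is the ball, \eqref{order} also gives \eqref{crit} with $\varepsilon=t^2$. This proves (b).

For (c) we must choose $a$ so that $U'=0$ in $E$. For $x\notin E$, let $\varsigma(x)\ge0$ be defined by
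\[
\frac{x_1^2+x_2^2}{1+\varsigma}+\frac{x_3^2}{a^2+\varsigma}=1,
\]
and put $\varsigma=0$ in $E$. For $j=0,1$ let
\[
I_j(\varsigma)=\int_\varsigma^\infty\frac{ds}{(1+s)^4(a^2+s)^{j+1/2}} .
\]
The function $x_3^j\,h\,I_j(\varsigma)$ is continuous, decays at infinity, and is harmonic off $\p E$; outside $E$ it is a classical spheroidal harmonic \cite{Hob}. On $\p E$ we have $|\nabla\varsigma|=4/|\nabla\rho^2|$ from the outside. So the Laplacian of this function is $-4a^{-2j-1}x_3^jf$. Writing $N[\cdot]$ for the Newtonian potential of a density, we obtain in $E$
\[
N[f]=\alpha h,\qquad N[x_3f]=\alpha\beta\,x_3h,\qquad
\alpha=-\frac a4I_0(0),\quad\beta=\frac{a^2I_1(0)}{I_0(0)} .
\]
The number $\beta$ is a weighted mean of $a^2/(a^2+s)$. It is continuous in $a$, tends to $0$ as $a\to0$, and tends to $1$ as $a\to\infty$. Thus it takes every value in $(0,1)$.

The biharmonic potential of $f$ is $p[f]=-\frac1{8\pi}|\cdot|*f$. From $\p_3^2|x|=|x|^{-1}+x_3\p_3|x|^{-1}$ we get, in $E$,
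\[
2\,\p_3^2p[f]=N[f]+x_3\p_3N[f]-\p_3N[x_3f]=\alpha(1-\beta)\,h .
\]
Substituting in \eqref{U} with $\BB^*=\operatorname{diag}(b,b,b')$ gives
\[
U'=\frac{\alpha}{\mu(\lambda+2\mu)}\Big[\mu b-\frac12(\lambda+\mu)(b'-b)(1-\beta)\Big]\nabla h\quad\text{in }E .
\]
The bracket vanishes exactly when
\[
\frac{b'}b=1+\frac{2\mu}{(\lambda+\mu)(1-\beta)} .
\]
As $\beta$ runs over $(0,1)$, the right side takes every value above $(\lambda+3\mu)/(\lambda+\mu)$. So a suitable $a$ exists, and (c) follows. \qed

\appendix
\section{Proof of Lemma \ref{lem:match}}

We first bound $Q$ from below. Place the centroid of $\Om$ at the origin. Applying the definition of $\gamma$ to linear functions gives $\int_\Om(x\cdot\xi)^2dx\le|\xi|^2/\gamma$. Hence
\[
\operatorname{Re}\widehat{1_\Om}(\xi)=\int_\Om\cos(x\cdot\xi)\,dx\ge\frac12\qquad\text{for }|\xi|^2\le\gamma .
\]
By Plancherel's theorem, every unit vector $e$ satisfies
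\begin{equation}\label{Qlow}
e\cdot Qe=\frac1{(2\pi)^d}\int\frac{(e\cdot\xi)^2}{|\xi|^2}\,|\widehat{1_\Om}(\xi)|^2\,d\xi\ge c(d)\,\gamma^{d/2}.
\end{equation}

Choose coordinates in which $Q=\operatorname{diag}(q_1,\dots,q_d)$. Then $q_j>0$ and $\sum q_j=1$. We look for $T=\operatorname{diag}(e^{-y_1/2},\dots,e^{-y_d/2})$. If $\zeta$ is a standard Gaussian vector in $\RR^d$, then $\tau$ in \eqref{tau} is the density of $T^{-1}\zeta/|T^{-1}\zeta|$. So $Q_T$ is diagonal, with entries
\[
\mathbb E\,\frac{e^{y_j}\zeta_j^2}{\sum_ie^{y_i}\zeta_i^2}=\p_j\Theta(y),\qquad
\Theta(y)=\mathbb E\log\sum_ie^{y_i}\zeta_i^2 .
\]
Since $\Theta(y)\ge\max_iy_i+\mathbb E\log\zeta_1^2$, the function $\Theta$ attains its minimum on the hyperplane $\sum q_iy_i=0$. At the minimum, $\p_j\Theta=cq_j$ for some $c$, and summing over $j$ gives $c=1$. Thus $Q_T=Q$. Multiplying $T$ by a positive number does not change $Q_T$, so we can arrange $|TB_1|=1$.

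Finally, let the largest eigenvalue of $T$ have index $1$ and the smallest index $d$. Then
\[
q_1\le\mathbb E\,\frac{\zeta_1^2}{\zeta_1^2+\kappa^2\zeta_d^2}=\frac1{1+\kappa}.
\]
Together with \eqref{Qlow}, this gives $\kappa\le C(d)\,\gamma^{-d/2}$. \qed

\begin{thebibliography}{99}\small

\bibitem{ACKKL} H. Ammari, Y. Capdeboscq, H. Kang, E. Kim and M. Lim, Attainability by simply connected domains of optimal bounds for the polarization tensor, European J. Appl. Math. 17 (2006), 201--219.

\bibitem{ACKLMZ} H. Ammari, Y. Capdeboscq, H. Kang, H. Lee, G. W. Milton and H. Zribi, Progress on the strong Eshelby's conjecture and extremal structures for the elastic moment tensor, J. Math. Pures Appl. 94 (2010), 93--106.

\bibitem{Beb} M. Bebendorf, A note on the Poincar\'e inequality for convex domains, Z. Anal. Anwendungen 22 (2003), 751--756.

\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, Faber--Krahn inequalities in sharp quantitative form, Duke Math. J. 164 (2015), 1777--1831.

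\bibitem{BC} A. Burchard and G. R. Chambers, Geometric stability of the Coulomb energy, arXiv:1407.1918.

\bibitem{CK} Y. Capdeboscq and H. Kang, Improved Hashin--Shtrikman bounds for elastic moment tensors and an application, Appl. Math. Optim. 57 (2008), 263--288.

\bibitem{CV} Y. Capdeboscq and M. S. Vogelius, Optimal asymptotic estimates for the volume of internal inhomogeneities in terms of multiple boundary measurements, M2AN Math. Model. Numer. Anal. 37 (2003), 227--240.

\bibitem{CR} O. Chodosh and I. Ruohoniemi, On minimizers in the liquid drop model, arXiv:2401.04822.

\bibitem{CS} M. J. Colbrook and S. Sadeghi, A sharp isoperimetric inequality for the Neumann--Poincar\'e operator in every dimension, arXiv:2608.20466.

\bibitem{DF} E. DiBenedetto and A. Friedman, Bubble growth in porous media, Indiana Univ. Math. J. 35 (1986), 573--606.

\bibitem{Dive} P. Dive, Attraction des ellipso\"\i des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton, Bull. Soc. Math. France 59 (1931), 128--140.

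\bibitem{E57} J. D. Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, Proc. Roy. Soc. London A 241 (1957), 376--396.

\bibitem{E61} J. D. Eshelby, Elastic inclusions and inhomogeneities, in Progress in Solid Mechanics II, North-Holland, 1961, 87--140.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, The sharp quantitative isoperimetric inequality, Ann. of Math. 168 (2008), 941--980.

\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.

\bibitem{Hob} E. W. Hobson, The Theory of Spherical and Ellipsoidal Harmonics, Cambridge University Press, 1931.

\bibitem{KM} H. Kang and G. W. Milton, Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture, Arch. Ration. Mech. Anal. 188 (2008), 93--116.

\bibitem{Lip} R. Lipton, Inequalities for electric and elastic polarization tensors with applications to random composites, J. Mech. Phys. Solids 41 (1993), 809--833.

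\bibitem{Liu} L. P. Liu, Solutions to the Eshelby conjectures, Proc. R. Soc. A 464 (2008), 573--594.

\bibitem{Nik} W. Nikliborc, Eine Bemerkung \"uber die Volumpotentiale, Math. Z. 35 (1932), 625--631.

\bibitem{PW} L. E. Payne and H. F. Weinberger, An optimal Poincar\'e inequality for convex domains, Arch. Ration. Mech. Anal. 5 (1960), 286--292.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, Isoperimetric Inequalities in Mathematical Physics, Princeton University Press, 1951.

\bibitem{YY} X. Yan and Y. Yao, Sharp stability for the interaction energy, arXiv:2008.07502.

\bibitem{YHW} T. Yuan, K. Huang and J. Wang, A constrained proof of the strong version of the Eshelby conjecture for the three-dimensional isotropic medium, arXiv:2203.00365.

\end{thebibliography}

\end{document}
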